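\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{An elementary proof of the spectral representation for
characteristic functions of discrete probability laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alexeev and Khartov on discrete
probability laws whose characteristic functions are separated from zero. The
theorem provides a L\'evy--Khinchine type representation with a finite signed
spectral measure, concentrated on the group generated by the atoms. We treat the
tail of the law as one additional complex variable and read off all the
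assertions from the Fourier series of a single smooth periodic function. No
theorem of Wiener--L\'evy type and no form of Bohr's theorem on the argument is
used.
\end{abstract}

\section{Introduction}

The subject of this note is the logarithm of the characteristic function of a
discrete probability law on the real line $\R$.

Let $F$ be a distribution function with characteristic function
\[
  f(t):=\int_{\R}e^{itx}\,dF(x),\quad t\in\R.
\]
One calls $F$ \textit{infinitely divisible} if it has convolution roots of all
orders among distribution functions, and \textit{quasi-infinitely divisible} if
$f$ is a quotient of two infinitely divisible characteristic functions. In the
second case $f$ still obeys the L\'evy--Khinchine formula, but the spectral
measure may take both signs. This notion is due to Lindner and Sato
\cite{LindSato}. Its systematic study began with Lindner, Pan, and Sato
\cite{LindPanSato}, who settled the case of laws on the integers $\Z$.

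\begin{Theorem}[\cite{LindPanSato}, Theorem 8.1]\label{th_Z}
A law on $\Z$ is quasi-infinitely divisible exactly when its characteristic
function $f$ vanishes nowhere on $\R$. For such a law
\[
  f(t)=\exp\biggl\{it\gamma+\sum_{k\in\Z\setminus\{0\}}
  \lambda_k(e^{itk}-1)\biggr\},\quad t\in\R,
\]
with an integer $\gamma$ and an absolutely summable real sequence $(\lambda_k)$.
\end{Theorem}

Berger and Lindner \cite{BergLind} carried this over to $\Z^d$. Alexeev and
Khartov \cite{AlexKhart} obtained the representation for every discrete law on
$\R$ with $\inf_{t\in\R}|f(t)|>0$; this is Theorem \ref{th_Repr} below. Khartov
\cite{Khartov} then showed that no other discrete law is quasi-infinitely
divisible.

We know of two routes to the representation. In \cite{AlexKhart}, laws with
finitely many atoms are reduced to the result of \cite{BergLind}, which rests on
the multivariate Wiener--L\'evy theorem. A general law is then approximated by
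its truncations. The remainders are handled by the Wiener and Wiener--L\'evy
theorems for almost periodic functions, and a passage to the limit in the
Fourier coefficients shows that these are real and locates the frequencies. The
multivariate version \cite{AlexKhart2} has a similar plan. The shortest argument
known to us is that of Berger and Kutlu \cite[Corollary 3.5]{BergKut}, which also
allows complex coefficients and weights. It combines Bohr's theorem on the
argument of an almost periodic function, the approximation theorem for such
functions, and an almost periodic Wiener--L\'evy theorem derived from
\cite{BalanKrishtal}. In the form given there, it does not place the shift and
the frequencies in the group generated by the atoms.

Here we prove the full theorem directly. Apart from calculus, we need a basis in
a finitely generated subgroup of $\R$ and the absolute convergence of Fourier
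series of smooth functions. We also use Kronecker's density theorem, which
follows from the latter fact in a few lines. A single truncation is made, and no
limit of truncations is taken.

The ingredients have known sources. The passage from finitely many atoms to a
periodic function of several variables goes back to Bohr and is used in
\cite{AlexKhart}. The removal of the linear part of the logarithm is as in
\cite{LindPanSato} and \cite{BergLind}. The idea of surrounding a partial sum by
a small circle, and then using smoothness, comes from the proof of the
Wiener--L\'evy theorem in \cite[Ch.~VI, \S5]{Zygmund}, usually attributed to
Calder\'on. Favorov \cite{Favorov} applied it to discrete measures, and his
argument is the closest to ours. Those proofs concern single-valued functions of
$f$, so they do not directly cover the logarithm when $f$ winds around the
origin. Our observation is that the device works for the continuous logarithm
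itself once the partial sum has been made periodic. The shift, the summability,
the reality of the coefficients, and the location of the frequencies then come
from one formula.

Section 2 contains the theorem and its proof. In Section 3 we check that the
limit theorem of \cite{AlexKhart} needs no Wiener type theorem either.

\section{Representation theorem}

Let $F$ be the distribution function of a discrete law, let $X$ be the set of
its atoms, and let $p_x>0$ be the mass of $x\in X$. Thus
\[
  f(t)=\sum_{x\in X}p_xe^{itx},\quad t\in\R,\qquad \sum_{x\in X}p_x=1.
\]
As in \cite{AlexKhart}, we impose the separation condition
\[
  |f(t)|\geqslant\mu\quad\text{for some }\mu>0\text{ and all }t\in\R.
  \tag{$S$}
\]
For $Y\subset\R$ we write $\la Y\ra$ for the additive group generated by $Y$,
that is, the set of finite integer combinations of its points. Empty sums are
zero.

\begin{Theorem}[\cite{AlexKhart}, Theorem 2]\label{th_Repr}
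If $(S)$ holds, then there are $\gamma\in\la X\ra$ and real numbers $\lambda_u$,
$u\in\la X\ra\setminus\{0\}$, such that
$\sum_{u\in\la X\ra\setminus\{0\}}|\lambda_u|<\infty$ and
\begin{equation}\label{eq_Repr}
  f(t)=\exp\biggl\{it\gamma+\sum_{u\in\la X\ra\setminus\{0\}}
  \lambda_u(e^{itu}-1)\biggr\},\quad t\in\R.
\end{equation}
\end{Theorem}

Separating the positive $\lambda_u$ from the negative ones exhibits $f$ as a
quotient of two shifted compound Poisson characteristic functions. Hence $F$ is
quasi-infinitely divisible.

We list the three textbook facts on which the proof relies. Below,
\textit{smooth} means infinitely differentiable, \textit{periodic} means
$2\pi$-periodic in each variable, and a dot denotes the scalar product.

\medskip
\noindent$(A)$ \textit{A finitely generated subgroup $G\ne\{0\}$ of $\R$ has a
basis: there is $\alpha=(\alpha_1,\ldots,\alpha_d)\in G^d$ such that
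$l\mapsto l\cdot\alpha$ is a bijection of $\Z^d$ onto $G$.}

Indeed, finitely generated torsion-free abelian groups are free
\cite[Ch.~I, \S8]{Lang}.

\medskip
\noindent$(B)$ \textit{A smooth periodic function $g\colon\R^d\to\CC$ has
absolutely summable Fourier coefficients $\hat g(l)$, $l\in\Z^d$, and equals the
sum of its Fourier series.}

Indeed, integration by parts gives
$|\hat g(l)|\leqslant C\prod_{j=1}^d(1+l_j^2)^{-1}$, and a continuous periodic
function is determined by its Fourier coefficients.

\medskip
\noindent$(C)$ (Kronecker) \textit{If $\alpha\in\R^d$ and $l\cdot\alpha\ne0$ for
all $l\in\Z^d\setminus\{0\}$, then the points $t\alpha+2\pi k$, $t\in\R$,
$k\in\Z^d$, are dense in $\R^d$.}

Otherwise some smooth periodic $g\geqslant0$, $g\not\equiv0$, would vanish at all
these points, and $(B)$ would give the contradiction
\[
  0=\frac1T\int_0^Tg(t\alpha)\,dt
  =\sum_{l\in\Z^d}\frac{\hat g(l)}{T}\int_0^Te^{it\,l\cdot\alpha}\,dt
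  \to\hat g(0)>0,\quad T\to\infty.
\]

\medskip
\noindent\textbf{Proof of Theorem \ref{th_Repr}.} The case $X=\{0\}$ is trivial,
so let $X\ne\{0\}$. There are three steps: we split off the tail, expand a
logarithm in which the tail is replaced by a variable $z$, and substitute the
tail for $z$.

\medskip
1. Choose a finite set $Y\subset X$, containing a non-zero point, with
\[
  q:=\sum_{x\in X\setminus Y}p_x<\mu/2.
\]
Put $h(t):=q^{-1}\sum_{x\in X\setminus Y}p_xe^{itx}$ if $q>0$, and $h(t):=1$ if
$q=0$. In both cases $h$ is the characteristic function of a law on $\la X\ra$.
By $(A)$, take a basis $\alpha=(\alpha_1,\ldots,\alpha_d)$ of $\la Y\ra$ and
write each $x\in Y$ as $c_x\cdot\alpha$ with $c_x\in\Z^d$. The trigonometric
polynomial
\[
  Q(\theta):=\sum_{x\in Y}p_xe^{ic_x\cdot\theta},\quad\theta\in\R^d,
\]
satisfies $Q(0)=1-q>0$, $Q(-\theta)=\overline{Q(\theta)}$, and
\begin{equation}\label{eq_split}
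  f(t)=Q(t\alpha)+qh(t),\quad t\in\R.
\end{equation}
By $(S)$ we have $|Q(t\alpha)|\geqslant\mu-q$ for all $t$. Since $Q$ is
continuous and periodic, $(C)$ yields
\begin{equation}\label{ineq_Q}
  |Q(\theta)|\geqslant\mu-q>q,\quad\theta\in\R^d.
\end{equation}

2. As $Q$ has no zeroes, it has the smooth logarithm
\[
  L(\theta):=\ln(1-q)+\int_0^1
  \frac{\theta\cdot(\nabla Q)(s\theta)}{Q(s\theta)}\,ds,\quad\theta\in\R^d.
\]
Here $e^L=Q$ because $Q(s\theta)e^{-L(s\theta)}$ has zero derivative in $s$, and
$L(-\theta)=\overline{L(\theta)}$ by the symmetry of $Q$. For the $j$-th
coordinate vector $e_j$, the difference $L(\theta+2\pi e_j)-L(\theta)$ is
continuous with values in $2\pi i\Z$, so it is a constant $2\pi im_j$. With
$m:=(m_1,\ldots,m_d)\in\Z^d$, the function $L(\theta)-im\cdot\theta$ is therefore
periodic.

For $\theta\in\R^d$ and complex $|z|\leqslant1$ define
\[
  \Psi(\theta,z):=L(\theta)-im\cdot\theta
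  +\ln\Bigl(1+\frac{qz}{Q(\theta)}\Bigr).
\]
We take the principal logarithm, which is possible since
$|qz/Q(\theta)|\leqslant q/(\mu-q)<1$ by \eqref{ineq_Q}. Then
\begin{equation}\label{eq_exp}
  Q(\theta)+qz=\exp\{im\cdot\theta+\Psi(\theta,z)\},\qquad\Psi(0,1)=0.
\end{equation}
The logarithmic series gives the uniformly convergent expansion
$\Psi(\theta,z)=\sum_{n\geqslant0}b_n(\theta)z^n$, where
\[
  b_0(\theta):=L(\theta)-im\cdot\theta,\qquad
  b_n(\theta):=\frac{(-1)^{n-1}}{n}\Bigl(\frac{q}{Q(\theta)}\Bigr)^n,
  \quad n\geqslant1.
\]
Each $b_n$ is smooth and periodic, and $b_n(-\theta)=\overline{b_n(\theta)}$, so
its Fourier coefficients $a_{l,n}:=\hat b_n(l)$ are real. Now consider
\[
  (\theta,\varphi)\mapsto\Psi(\theta,e^{i\varphi}),
\]
a smooth periodic function of $d+1$ real variables. Integrating over $\varphi$
first, we see that its Fourier coefficient with index $(l,n)$, $n\geqslant0$, is
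$a_{l,n}$. Applying $(B)$ to this function and to each $b_n$, we get
\begin{equation}\label{eq_series}
  \sum_{l,n}|a_{l,n}|<\infty,\qquad
  \Psi(\theta,z)=\sum_{l,n}a_{l,n}e^{il\cdot\theta}z^n,
  \quad\theta\in\R^d,\ |z|\leqslant1,
\end{equation}
where the sums run over $l\in\Z^d$ and $n\geqslant0$.

\medskip
3. Since $|h(t)|\leqslant1$, we may take $\theta=t\alpha$ and $z=h(t)$ in
\eqref{eq_exp} and \eqref{eq_series}. With $\gamma:=m\cdot\alpha\in\la X\ra$,
formula \eqref{eq_split} becomes
\begin{equation}\label{eq_main}
  f(t)=\exp\biggl\{it\gamma+\sum_{l,n}a_{l,n}\,
  e^{it\,l\cdot\alpha}h(t)^n\biggr\},\quad t\in\R.
\end{equation}
The function $e^{it\,l\cdot\alpha}h(t)^n$ is the characteristic function of a
probability law on the group $\la X\ra$. Let $w_{l,n}(u)$ be the mass of this law
at $u$, and put
\[
  \lambda_u:=\sum_{l,n}a_{l,n}w_{l,n}(u)\in\R,\quad u\in\la X\ra.
\]
Since $w_{l,n}(u)\geqslant0$ and $\sum_uw_{l,n}(u)=1$, we have
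\[
  \sum_u|\lambda_u|\leqslant\sum_{l,n}|a_{l,n}|<\infty,\qquad
  \sum_u\lambda_u=\sum_{l,n}a_{l,n}=\Psi(0,1)=0.
\]
By absolute convergence, the series in \eqref{eq_main} equals
$\sum_u\lambda_ue^{itu}=\sum_{u\ne0}\lambda_u(e^{itu}-1)$. This is
\eqref{eq_Repr}.\quad$\Box$

\begin{Remark}\rm
Let us point out where the difficulty is overcome. The expansion of
$\ln\bigl(1+qh(t)/Q(t\alpha)\bigr)$ in powers of $h$ converges uniformly, but
that says nothing about the summability of its coefficients. The obvious estimate
would require $q\sum_l|\widehat{1/Q}(l)|<1$, and this sum may grow as $Y$
increases. This is the point at which \cite{AlexKhart} appeals to the
Wiener--L\'evy theorem. In \eqref{eq_series} all powers are summed at once by
smoothness in $(\theta,\varphi)$, for which the pointwise bound \eqref{ineq_Q} is
enough.
\end{Remark}

\begin{Remark}\rm
The same proof gives the representation of \cite{AlexKhart2} for discrete laws on
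$\R^k$. The $\alpha_j$ are then vectors, $t\alpha$ is read as
$(t\cdot\alpha_1,\ldots,t\cdot\alpha_d)$, and in $(C)$ one averages over the cube
$[0,T]^k$.
\end{Remark}

\section{Limit theorem}

In \cite{AlexKhart} the representation leads to a criterion of convergence in
variation, and the compactness theorems are deduced from that criterion. Its
proof there quotes Wiener's theorem once more, for $1/f$. We recall the argument
in brief, taking the required bound from \eqref{eq_Repr} instead.

Let $F$ and $F_n$, $n\in\N$, be discrete distribution functions whose
characteristic functions $f$ and $f_n$ are each separated from zero. Denote their
parameters in \eqref{eq_Repr} by $\gamma,\lambda_u$ and $\gamma_n,\lambda_{n,u}$,
and extend the coefficients by zero to all $u\ne0$.

\begin{Theorem}[\cite{AlexKhart}, Theorem 4]\label{th_Conv}
The sequence $F_n$ converges to $F$ in variation if and only if
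$\gamma_n=\gamma$ for all large $n$ and
$\delta_n:=\sum_{u\ne0}|\lambda_{n,u}-\lambda_u|\to0$.
\end{Theorem}

\noindent\textbf{Proof of Theorem \ref{th_Conv}.} For an absolutely convergent
series $v(t)=\sum_uv_ue^{itu}$ put $\|v\|:=\sum_u|v_u|$. This is well defined,
since $v_u$ is the mean value of $v(t)e^{-itu}$. The norm is complete and
submultiplicative, and $\|f_n-f\|$ is the total variation of $F_n-F$. Write
\eqref{eq_Repr} as $f(t)=e^{it\gamma+g(t)}$ and $f_n(t)=e^{it\gamma_n+g_n(t)}$,
where $g$ and $g_n$ are the series in the exponents. Then
$\delta_n\leqslant\|g_n-g\|\leqslant2\delta_n$.

\textit{Sufficiency.} If $\gamma_n=\gamma$, then
$\|f_n-f\|=\|f\,(e^{g_n-g}-1)\|\leqslant e^{2\delta_n}-1$.

\textit{Necessity.} From $1/f(t)=e^{-it\gamma-g(t)}$ we get
$\|1/f\|\leqslant e^{\|g\|}$. Hence $r_n:=(f_n-f)/f$ satisfies $\|r_n\|\to0$.
Once $\|r_n\|<1$, the power series for $\ln(1+r_n)$ converges in norm, and
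\[
  \ln(1+r_n(t))=it(\gamma_n-\gamma)+g_n(t)-g(t),\quad t\in\R,
\]
because both sides are continuous logarithms of $f_n/f$ that vanish at $t=0$. The
left-hand side and $g_n-g$ are bounded, so $\gamma_n=\gamma$. It follows that
$\delta_n\leqslant\|\ln(1+r_n)\|\leqslant-\ln(1-\|r_n\|)\to0$.\quad$\Box$

\end{document}
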